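\documentclass{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\renewenvironment{proof}{{\noindent \bfseries Proof.}}{\qed \\}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Quot}{\operatorname{Quot}}

\begin{document}

\title[Binomial Positivity for Chern Classes of Symmetric Powers]{Binomial Positivity for Chern Classes\\of Symmetric Powers in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


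\begin{abstract}
If $V$ is a vector bundle of rank $n,$ the Chern classes of $\Sym^{d}V$ are linear combinations of the Schur classes of $V,$ with coefficients which are polynomials in $d.$ We prove that these polynomials have nonnegative integer coordinates in the basis $\binom{d+n-1}{r},$ and hence in the basis $\binom{d}{r}.$ This settles in every rank the binomial positivity problem raised in rank two by B\'erczi and Feh\'er. We obtain the same kind of positivity for plethysms, for Schur functors with a growing first row and, under an ampleness condition, for direct images in arbitrary flat families.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: Background and aims}
Many questions of enumerative geometry ask for the linear spaces lying on a hypersurface. The oldest answers, such as the 27 lines on a cubic surface and the 2875 lines on a general quintic threefold, are Chern numbers of symmetric powers of a vector bundle. Let $G$ be the Grassmannian of $(n-1)$-planes in a projective space, let $k$ be its dimension, and let $V$ be the rank $n$ bundle of linear forms on these planes. An equation of degree $d$ defines a section of $\Sym^{d}V.$ In a general linear system of dimension $\binom{d+n-1}{n-1}-k,$ the number of pairs consisting of a hypersurface and an $(n-1)$-plane on it is therefore $\int_{G}c_{k}(\Sym^{d}V).$

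Such numbers are instances of a universal expansion. If $x_{1},\ldots,x_{n}$ are the Chern roots of a bundle $V,$ then
\begin{equation}
c(\Sym^{d}V)=\prod_{\alpha_{1}+\ldots+\alpha_{n}=d}(1+\alpha_{1}x_{1}+\ldots+\alpha_{n}x_{n}),
\end{equation}
where the $\alpha_{i}$ are nonnegative integers. Write $s_{\lambda}(E)$ for the Schur polynomial $s_{\lambda}$ evaluated at the Chern roots of a bundle $E,$ so that $c_{k}=s_{(1^{k})}.$ For each partition $\mu$ of $k$ there are integers $A_{\lambda\mu}(d),$ depending also on $n,$ such that
\begin{equation}
\label{schur_expansion}
s_{\mu}(\Sym^{d}V)=\sum_{\lambda}A_{\lambda\mu}(d)s_{\lambda}(V)
\end{equation}
as polynomials in the $x_{i}.$ The sum is over the partitions $\lambda$ of $k$ with at most $n$ parts.

Two general facts are known about these integers. They are nonnegative, as Pragacz deduced in \cite{Pra} from the positivity theory of Fulton--Lazarsfeld \cite{FL}. They are also polynomial in $d;$ for the Chern classes, this polynomiality and the leading terms were studied by Feh\'er--Juh\'asz in \cite{FJ}. An integer-valued polynomial has integer coordinates in the basis $\binom{d}{r},$ and one may ask whether the positivity is already visible in these coordinates. B\'erczi and Feh\'er took up this question for $n=2$ in \cite{BF}. They observed that the coordinates appear to be nonnegative and log-concave, and proved special cases. We state the positivity assertion for arbitrary rank.

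\begin{conjecture}
\emph{(Binomial positivity; cf. B\'erczi--Feh\'er \cite{BF} for $n=2.$)}
\label{main_conjecture}
For every $n$ and $k,$ each coefficient in the Schur expansion of $c_{k}(\Sym^{d}V)$ is a linear combination of the polynomials $\binom{d}{r},$ $r\geq 0,$ with nonnegative coefficients.
\end{conjecture}

In this article we prove a stronger statement (Theorem \ref{main_theorem}). For all $n\geq 1$ and all $\lambda$ and $\mu$ of size $k\geq 1,$
\begin{equation}
\label{main_formula}
A_{\lambda\mu}(d)=\sum_{r=n}^{nk}B_{\lambda\mu}(r)\binom{d+n-1}{r},\qquad B_{\lambda\mu}(r)\in\mathbb{Z}_{\geq 0}.
\end{equation}
The shift by $n-1$ cannot be increased. In particular, every iterated difference of the sequence $c_{k}(\Sym^{d}V)$ is Schur positive. We do not prove log-concavity.

Let us recall what was previously available. The case $k=1$ can be done by hand, and it explains the shift. Put $M:=d+n-1,$ with $d\geq 1,$ and take $M$ vectors in an $n$-dimensional space. There are $\binom{M}{d}$ products of $d$ of them, which is the dimension of the $d$th symmetric power. If any $n$ of the vectors are independent, these products form a basis, as one sees by evaluating them at the common zeros of $n-1$ of the vectors (this is the interpolation of Chung--Yao \cite{CY}). Their determinant is thus, up to a constant, a product of powers of the $n\times n$ minors. By symmetry and a count of degrees, each minor occurs once. Applied to sections of $V,$ this accounts for the formula
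\begin{equation}
\label{first_class}
c_{1}(\Sym^{d}V)=\binom{M}{n}c_{1}(V).
\end{equation}

For higher $k,$ explicit formulas are scarce. Lascoux \cite{Las} treated $d=2$ by means of determinants of binomial coefficients, and Manivel \cite{Man} expressed the degree of the variety of hypersurfaces containing a linear space as a coefficient of an explicit polynomial. Billey, Rhoades and Tewari \cite{BRT} studied expansions of this type under the name \textit{Chern plethysm}. In general, their positivity rests on the following geometric result.

\begin{theorem}
\emph{(Pragacz, \cite{Pra}.)}
\label{pragacz}
Let $\mathbb{S}_{\nu}$ be a Schur functor. For every partition $\mu,$ the class $s_{\mu}(\mathbb{S}_{\nu}V)$ is a linear combination of the classes $s_{\lambda}(V)$ with nonnegative integer coefficients.
\end{theorem}

This theorem concerns one value of $d$ at a time, whereas $B_{\lambda\mu}(r)$ is an alternating sum over $r+1$ values. To compare consecutive values, we apply MacPherson's graph construction (see \cite[\S 18.1]{Ful}) to multiplication by a linear form, treating all degrees at once inside a Quot scheme. A difference of Chern numbers then becomes a sum of Chern numbers of new families of sheaves. The main point is to show that the direct images of these sheaves remain globally generated, however many times the construction is repeated.\\

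\textbf{Structure of this article.} Sec. 2 writes the Chern classes of $\Sym^{d}V$ as Bell polynomials, and deduces everything in (\ref{main_formula}) except the sign. In Sec. 3 we set up the degeneration, derive a criterion for binomial positivity, and apply it to sufficiently ample flat families. In Sec. 4 we remove the ampleness condition for projective bundles and prove Conjecture \ref{main_conjecture}.\\

\textbf{Conventions and notations.} We work over $\mathbb{C}.$ Varieties are reduced and irreducible, and their points are closed points. The set $\mathbb{N}$ contains 0. We write $\mathbb{P}(V)$ for the bundle of one-dimensional quotients of $V,$ and put $\Sym^{d}V=0$ for $d<0.$ The number of standard tableaux of shape $\lambda$ is $f^{\lambda}.$ A \textit{polynomial functor} of bundles $E_{1},\ldots,E_{h}$ is a finite direct sum of functors $\mathbb{S}_{\nu_{1}}E_{1}\otimes\ldots\otimes\mathbb{S}_{\nu_{h}}E_{h}.$ The symbol $\blacksquare$ closes a definition or an example.

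\section{Bell polynomial approach to the Schur coefficients}
\begin{definition}
For a function $\phi:\mathbb{N}\rightarrow\mathbb{Z},$ let $\Delta\phi(d):=\phi(d+1)-\phi(d).$ Newton's interpolation formula reads
\begin{equation}
\label{newton}
\phi(d)=\sum_{r\geq 0}\Delta^{r}\phi(0)\binom{d}{r}.
\end{equation}
We call $\phi$ \textit{binomially positive} if $\Delta^{r}\phi(0)\geq 0$ for all $r\geq 0.$ \hfill $\blacksquare$
\end{definition}

Let $p_{i}(E)$ be the sum of the $i$th powers of the Chern roots of $E.$ Taking the logarithm of the total Chern class, we find
\begin{equation}
\label{bell}
c(E)=\exp\left(\sum_{i\geq 1}\frac{a_{i}}{i!}\right),\qquad a_{i}:=(-1)^{i-1}(i-1)!\,p_{i}(E).
\end{equation}
In other words, $k!c_{k}(E)$ is the $k$th complete Bell polynomial in the $a_{i}.$ More generally (see \cite[I.7]{Mac}), if $\mu$ is a partition of $k,$ then $s_{\mu}$ is a rational linear combination of the products $p_{\rho}=\prod_{j}p_{\rho_{j}}$ with $|\rho|=k,$ and the coefficient of $p_{1}^{k}$ is $f^{\mu}/k!.$ For symmetric powers, the $p_{i}$ are easy to compute.

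\begin{lemma}
\label{power_sums}
Let $M=d+n-1\geq 0$ and $i\geq 1.$ Then
\begin{equation}
p_{i}(\Sym^{d}V)=i!\sum_{j=1}^{i}\binom{M}{n-1+j}\Bigl[h_{j}(e^{x_{1}}-1,\ldots,e^{x_{n}}-1)\Bigr]_{i},
\end{equation}
where $h_{j}$ is the complete symmetric polynomial and $[-]_{i}$ is the part of degree $i.$
\end{lemma}

\begin{proof}
With $y_{l}:=e^{x_{l}}-1,$ we have
\begin{displaymath}
\sum_{d}\operatorname{ch}(\Sym^{d}V)t^{d}=\prod_{l=1}^{n}\frac{1}{1-t-ty_{l}}=\sum_{j\geq 0}h_{j}(y)\frac{t^{j}}{(1-t)^{n+j}}.
\end{displaymath}
The coefficient of $t^{d}$ in the last fraction is $\binom{M}{n-1+j}.$ This includes the range $1-n\leq d<0,$ where both numbers vanish. It remains to take the part of degree $i.$
\end{proof}

The lemma determines the general form of $A_{\lambda\mu}$ (compare \cite{FJ}). We need this form for negative values of $d$ as well.

\begin{proposition}
\label{shape}
Let $\lambda$ and $\mu$ be partitions of $k\geq 1,$ where $\lambda$ has at most $n$ parts. There are integers $B_{\lambda\mu}(r)$ such that, for all $d\geq 1-n,$
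\begin{displaymath}
A_{\lambda\mu}(d)=\sum_{r=n}^{nk}B_{\lambda\mu}(r)\binom{d+n-1}{r}.
\end{displaymath}
If $n\geq 2,$ the last of them is
\begin{equation}
\label{top_coefficient}
B_{\lambda\mu}(nk)=\frac{(nk)!}{k!\,(n!)^{k}}f^{\lambda}f^{\mu}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{power_sums}, $p_{i}(\Sym^{d}V)$ is given for $M\geq 0$ by a polynomial in $M$ of degree at most $n-1+i.$ If $\rho$ has $l$ parts, then $p_{\rho}(\Sym^{d}V)$ has degree at most $k+(n-1)l\leq nk.$ So $A_{\lambda\mu}$ is a polynomial in $M$ of degree at most $nk.$ It takes integer values on $\mathbb{N},$ and it vanishes for $0\leq M<n,$ because $\Sym^{d}V$ is then zero or trivial. Formula (\ref{newton}) gives the first assertion.

For $n\geq 2,$ only $\rho=(1^{k})$ can reach the degree $nk.$ Since $p_{1}^{k}=\sum_{\lambda}f^{\lambda}s_{\lambda},$ its contribution to $A_{\lambda\mu}$ is $f^{\lambda}f^{\mu}\binom{M}{n}^{k}/k!,$ and (\ref{top_coefficient}) follows.
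\end{proof}

\begin{example}
Put $a=\binom{M}{n},$ $b=\binom{M}{n+1}$ and $c=\binom{M}{n+2}.$ From (\ref{bell}) and Lemma \ref{power_sums} we get, in every rank,
\begin{eqnarray*}
c_{2}(\Sym^{d}V) & = & \left[\binom{a}{2}-b\right]s_{2}+\binom{a+1}{2}s_{11},\\
c_{3}(\Sym^{d}V) & = & \left[\binom{a}{3}-(a-2)b+2c\right]s_{3}\\
& & {}+\left[2\binom{a+1}{3}-(a+1)b\right]s_{21}+\binom{a+2}{3}s_{111}.
\end{eqnarray*}
The Bell polynomial expansion has terms of both signs, so it does not decide the sign of the $B_{\lambda\mu}(r).$ Their values for $n=3$ are listed in Table \ref{values}. \hfill $\blacksquare$
\end{example}

\begin{table}[ht]
\begin{tabular}{|l|r|r|r|r|r|r|r|}
\hline
$\lambda$ & $r=3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\
\hline\hline
$(1)$ & 1 & 0 & 0 & 0 & 0 & 0 & 0\\
\hline
$(2)$ & 0 & 5 & 15 & 10 & 0 & 0 & 0\\
\hline
$(1,1)$ & 1 & 6 & 15 & 10 & 0 & 0 & 0\\
\hline
$(3)$ & 0 & 2 & 72 & 420 & 910 & 840 & 280\\
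\hline
$(2,1)$ & 0 & 15 & 200 & 920 & 1855 & 1680 & 560\\
\hline
$(1,1,1)$ & 1 & 16 & 130 & 500 & 945 & 840 & 280\\
\hline
\end{tabular}
\medskip
\caption{The integers $B_{\lambda\mu}(r)$ for $n=3$ and $\mu=(1^{|\lambda|}).$}
\label{values}
\end{table}

\section{Some general results on degenerations of direct images}
Throughout this section, $Y$ is a projective variety of dimension $k,$ and $\pi:X\rightarrow Y$ is a projective morphism of schemes. We fix a globally generated, $\pi$-ample line bundle $\mathscr{L}$ on $X,$ and put $W:=H^{0}(X,\mathscr{L}).$ The twist of a sheaf $\mathscr{G}$ by $\mathscr{L}^{\otimes d}$ is written $\mathscr{G}(d).$

\begin{definition}
Let $Z$ be a variety over $Y.$ A \textit{family} over $Z$ is a coherent sheaf $\mathscr{G}$ on $X\times_{Y}Z$ which is flat over $Z.$ We write $\mathscr{G}_{z}$ for its fiber at $z\in Z,$ and $\mathscr{G}[d]$ for the direct image of $\mathscr{G}(d)$ on $Z.$ The family is \textit{acyclic} if
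\begin{displaymath}
H^{i}(\mathscr{G}_{z}(d))=0\qquad\textnormal{for all }z\in Z,\ i>0,\ d\geq 0.
\end{displaymath}
It is \textit{positive} if, in addition, $\mathscr{G}[d]$ is globally generated for all $d\geq 0.$ \hfill $\blacksquare$
\end{definition}

If $\mathscr{G}$ is acyclic and $d\geq 0,$ then $\mathscr{G}[d]$ is a vector bundle whose formation commutes with base change. Pullbacks, direct sums and direct summands of positive families are positive, and so is $\mathscr{G}(1)$ if $\mathscr{G}$ is. For quotients we use the following test. Here and below, $R:=\mathbb{C}[[s]]$ and $K:=\mathbb{C}((s)).$

\begin{lemma}
\label{arc_test}
Let $0\rightarrow\mathscr{K}\rightarrow\mathscr{H}\rightarrow\mathscr{G}\rightarrow 0$ be an exact sequence of families over $Z,$ with $\mathscr{H}$ positive. Suppose that every $z\in Z$ is the image of the closed point under some morphism $\Spec R\rightarrow Z$ for which
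\begin{equation}
\label{kernel_vanishing}
H^{i}(\mathscr{K}_{R}(d))=0\qquad\textnormal{for all }i>0,\ d\geq 0.
\end{equation}
Then $\mathscr{G}$ is positive.
\end{lemma}

\begin{proof}
Multiplication by $s$ is injective on $\mathscr{K}_{R},$ with cokernel $\mathscr{K}_{z}.$ So $\mathscr{K}$ is acyclic. It follows that $\mathscr{G}$ is acyclic, and that $\mathscr{H}[d]\rightarrow\mathscr{G}[d]$ is onto for $d\geq 0.$
\end{proof}

We now describe the degeneration. Let $\mathscr{G}^{1},\ldots,\mathscr{G}^{h}$ be families over a projective variety $Z,$ and let $\mathscr{G}$ be their direct sum. For $\ell\in W,$ consider the set $U$ of points $z$ at which $\ell:\mathscr{G}_{z}\rightarrow\mathscr{G}_{z}(1)$ is injective. It is open, by \cite[11.3.7]{EGA} and the properness of $\pi.$ We call $\ell$ \textit{regular} if $U\neq\emptyset.$ A general $\ell$ is regular, since it vanishes at none of the finitely many associated points of a given fiber.

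Fix a regular $\ell.$ For $t\in\mathbb{A}^{1},$ we have surjections
\begin{equation}
\label{graph}
(1,t\ell):\mathscr{G}^{i}(1)\oplus\mathscr{G}^{i}\longrightarrow\mathscr{G}^{i}(1),\qquad 1\leq i\leq h.
\end{equation}
Let $\mathbf{Q}$ be the fiber product over $Z$ of the relative Quot schemes of the sheaves $\mathscr{G}^{i}(1)\oplus\mathscr{G}^{i},$ taken with the Hilbert polynomials of these quotients. It is projective, and (\ref{graph}) defines a section of $\mathbf{Q}\times\mathbb{P}^{1}\rightarrow Z\times\mathbb{P}^{1}$ over $Z\times\mathbb{A}^{1}.$ Let $\widetilde{Z}$ be the closure of this section, and let $\widetilde{\mathscr{G}}^{i}$ be the universal quotients over $\widetilde{Z}.$

\begin{lemma}
\label{degeneration}
The fiber of $\widetilde{Z}$ over $t=0$ is $Z,$ and $\widetilde{\mathscr{G}}^{i}$ restricts there to $\mathscr{G}^{i}(1).$ The cycle of the fiber over $t=\infty$ has the form
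\begin{equation}
[Z']+\sum_{j}m_{j}[Z_{j}],\qquad m_{j}>0,
\end{equation}
where $Z'\rightarrow Z$ is birational. Moreover, there are families $\mathscr{N}^{i}$ over $Z'$ such that
\begin{equation}
\label{splitting}
\widetilde{\mathscr{G}}^{i}|_{Z'}\cong\mathscr{N}^{i}\oplus\mathscr{G}^{i}_{Z'}.
\end{equation}
\end{lemma}

\begin{proof}
The first statement is clear. For $t\neq 0,$ the kernel of (\ref{graph}) is the image of
\begin{displaymath}
(\ell,-t^{-1}):\mathscr{G}^{i}\longrightarrow\mathscr{G}^{i}(1)\oplus\mathscr{G}^{i}.
\end{displaymath}
Over $U,$ this map is injective on fibers also for $t=\infty,$ so its cokernel is flat. The section therefore extends over $U\times\mathbb{P}^{1},$ and $\widetilde{Z}\rightarrow Z\times\mathbb{P}^{1}$ is an isomorphism over this open set. Hence the closure $Z'$ of $U\times\{\infty\}$ occurs with multiplicity one in the effective Cartier divisor $t=\infty.$

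On $Z',$ project the kernel of the universal quotient to the second summand $\mathscr{G}^{i}_{Z'}.$ This map is zero over $U.$ Its target is flat over the variety $Z',$ so it is zero everywhere. The kernel is thus contained in the first summand, which gives (\ref{splitting}). The sheaf $\mathscr{N}^{i}$ is flat because it is a direct summand of a flat sheaf.
\end{proof}

\begin{definition}
A \textit{system} is a tuple $(Z;\mathscr{G}^{1},\ldots,\mathscr{G}^{h}),$ where $Z$ is a projective variety of dimension $k$ over $Y$ and the $\mathscr{G}^{i}$ are positive families over $Z.$ Its \textit{characteristic functions} are the functions
\begin{equation}
\label{characteristic}
\phi(d)=\int_{Z}\prod_{l}s_{\mu_{l}}\Bigl(\mathbb{T}_{l}\bigl(\mathscr{G}^{1}[d],\ldots,\mathscr{G}^{h}[d]\bigr)\Bigr),\qquad d\in\mathbb{N},
\end{equation}
where the $\mathbb{T}_{l}$ are finitely many polynomial functors and $\sum_{l}|\mu_{l}|=k.$

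A class $\mathfrak{A}$ of systems is \textit{stable} if each member admits a regular $\ell$ for which the tuples
\begin{displaymath}
(Z';\mathscr{N}^{1},\ldots,\mathscr{N}^{h},\mathscr{G}^{1}_{Z'},\ldots,\mathscr{G}^{h}_{Z'})\qquad\textnormal{and}\qquad(Z_{j};\widetilde{\mathscr{G}}^{1}|_{Z_{j}},\ldots,\widetilde{\mathscr{G}}^{h}|_{Z_{j}})
\end{displaymath}
of Lemma \ref{degeneration} all belong to $\mathfrak{A}.$ \hfill $\blacksquare$
\end{definition}

\begin{proposition}
\label{criterion}
If $\mathfrak{A}$ is stable, the characteristic functions of its members are binomially positive.
\end{proposition}

\begin{proof}
Let $\mathcal{C}$ be the set of finite sums of such functions, including the empty sum. Every element of $\mathcal{C}$ is nonnegative. Indeed, the bundles in (\ref{characteristic}) are globally generated, so each factor is the pullback of a Schubert class from a Grassmannian. By Kleiman's transversality theorem, the product of these factors on $Z$ is represented by an effective zero-cycle. It therefore suffices to show that $\Delta\mathcal{C}\subseteq\mathcal{C}.$

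Let $\phi$ be as in (\ref{characteristic}), and choose $\ell$ as in the definition of stability. The families $\widetilde{\mathscr{G}}^{i}$ are acyclic: for finite $t$ their fibers are those of $\mathscr{G}^{i}(1),$ and for $t=\infty$ this is part of the hypothesis. Let $\alpha_{d}$ be the integrand of (\ref{characteristic}) formed with the vector bundles $\widetilde{\mathscr{G}}^{i}[d]$ on $\widetilde{Z}.$ The fibers over $0$ and $\infty$ are rationally equivalent, so for all $d\geq 0,$
\begin{equation}
\label{recursion}
\boxed{\phi(d+1)=\int_{Z'}\alpha_{d}+\sum_{j}m_{j}\int_{Z_{j}}\alpha_{d}.}
\end{equation}
The varieties and multiplicities in this formula do not depend on $d.$ The last sum thus belongs to $\mathcal{C}.$

On $Z'$ we use (\ref{splitting}). Write $E$ and $N$ for the lists of bundles $\mathscr{G}^{i}_{Z'}[d]$ and $\mathscr{N}^{i}[d].$ There is a polynomial functor $\mathbb{T}'_{l}$ of $2h$ arguments with
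\begin{displaymath}
\mathbb{T}_{l}(N\oplus E)=\mathbb{T}_{l}(E)\oplus\mathbb{T}'_{l}(N,E).
\end{displaymath}
By the Littlewood--Richardson rule,
\begin{displaymath}
s_{\mu_{l}}\bigl(\mathbb{T}_{l}(N\oplus E)\bigr)=s_{\mu_{l}}\bigl(\mathbb{T}_{l}(E)\bigr)+\sum_{\beta}\sum_{\gamma\neq\emptyset}c^{\mu_{l}}_{\beta\gamma}\,s_{\beta}\bigl(\mathbb{T}_{l}(E)\bigr)s_{\gamma}\bigl(\mathbb{T}'_{l}(N,E)\bigr),
\end{displaymath}
with $c^{\mu_{l}}_{\beta\gamma}\in\mathbb{N}.$ Multiply these identities and integrate over $Z'.$ The product of the first terms gives $\phi(d),$ because $Z'\rightarrow Z$ is birational. All the other terms lie in $\mathcal{C}.$ Together with (\ref{recursion}), this shows that $\Delta\phi\in\mathcal{C}.$
\end{proof}

When $\mathscr{L}$ is ample enough compared with the dimension of $Y,$ stability is automatic.

\begin{theorem}
\label{ample_case}
Suppose that for every integral curve $C$ contained in a fiber of $\pi,$ the image of $W$ in $H^{0}(C,\mathscr{L}|_{C})$ has dimension greater than $k.$ Let $\mathscr{F}$ be a positive family over $Y.$ Then, for every polynomial functor $\mathbb{T}$ and every partition $\mu$ of $k,$ the function
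\begin{displaymath}
d\longmapsto\int_{Y}s_{\mu}\bigl(\mathbb{T}(\pi_{*}\mathscr{F}(d))\bigr)
\end{displaymath}
is binomially positive.
\end{theorem}

\begin{proof}
We show that the class of all systems is stable. Take a system over $Z,$ with direct sum $\mathscr{G}.$ Let $I\subseteq Z\times W$ be the set of pairs $(z,\ell)$ such that the kernel of $\ell$ on $\mathscr{G}_{z}$ has support of positive dimension. It is constructible, by generic flatness. If $(z,\ell)\in I,$ then $\ell$ vanishes on one of the finitely many positive-dimensional associated subvarieties of $\mathscr{G}_{z}.$ By hypothesis, this is a linear condition of codimension greater than $k=\dim Z.$ Hence $\dim I<\dim W,$ and there is a regular $\ell$ whose kernel on every $\mathscr{G}_{z}$ has finite support.

For this $\ell,$ we check that $\widetilde{\mathscr{G}}=\bigoplus\widetilde{\mathscr{G}}^{i}$ is positive, using Lemma \ref{arc_test}. Let $\mathscr{K}$ be the kernel of $\mathscr{G}(1)\oplus\mathscr{G}\rightarrow\widetilde{\mathscr{G}}.$ Given a point of $\widetilde{Z},$ choose $\Spec R\rightarrow\widetilde{Z}$ through it, with the generic point mapping to $Z\times\mathbb{A}^{1}.$ Then $t\in K.$ By flatness, $\mathscr{K}_{R}$ is the intersection of its generic fiber with $\mathscr{G}_{R}(1)\oplus\mathscr{G}_{R}.$ The second projection identifies it with the subsheaf
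\begin{displaymath}
\{g\in\mathscr{G}_{R}:t\ell g\in\mathscr{G}_{R}(1)\}.
\end{displaymath}
If $t\in R,$ this is $\mathscr{G}_{R}.$ If $t$ has a pole of order $a>0,$ we get an exact sequence
\begin{displaymath}
0\longrightarrow\mathscr{G}_{R}\stackrel{s^{a}}{\longrightarrow}\mathscr{K}_{R}\longrightarrow\ker\bigl(\ell\textnormal{ on }\mathscr{G}_{R}/s^{a}\mathscr{G}_{R}\bigr)\longrightarrow 0.
\end{displaymath}
The last sheaf has finite support, since $\mathscr{G}_{R}/s^{a}\mathscr{G}_{R}$ is filtered by copies of the closed fiber. In both cases (\ref{kernel_vanishing}) follows from the acyclicity of $\mathscr{G}.$ So $\widetilde{\mathscr{G}}$ is positive, as are the direct summands of its restrictions to $Z'$ and the $Z_{j}.$ Now apply Proposition \ref{criterion} to $(Y;\mathscr{F}).$
\end{proof}

\begin{example}
Let $Y$ be a closed subvariety of dimension $k\geq 1$ in a Hilbert scheme of $\mathbb{P}^{N},$ and let $X$ be the universal subscheme over $Y.$ Choose $e\geq 0$ such that the ideal sheaves of the fibers are $(e+1)$-regular. The theorem applies with $\mathscr{L}=\mathscr{O}_{\mathbb{P}^{N}}(k)$ and $\mathscr{F}=\mathscr{O}_{\mathbb{P}^{N}}(e)|_{X}.$ Thus all Schur numbers of the bundles of forms of degree $e+kd$ on the fibers are binomially positive in $d.$ \hfill $\blacksquare$
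\end{example}

\section{The binomial positivity conjecture}
In this section, $V$ is a globally generated bundle of rank $n\geq 1$ on $Y,$ and we take $X=\mathbb{P}(V)$ and $\mathscr{L}=\mathscr{O}(1).$ For $n\geq 2$ the fibers contain lines, so Theorem \ref{ample_case} only covers $k\leq 1.$ We will construct a smaller stable class, whose members are limits of products of linear forms.

We first describe these limits over $R.$ Let $|\cdot|$ be the $s$-adic absolute value on $K,$ and let $\|f\|$ be the largest absolute value of a coefficient of a polynomial $f.$ For linear forms $v_{1},\ldots,v_{r}\in K[u]=K[u_{1},\ldots,u_{n}],$ define the graded $R[u]$-module
\begin{equation}
J(v_{1},\ldots,v_{r}):=\sum_{A\subseteq\{1,\ldots,r\}}v_{A}R[u]\subseteq K[u],\qquad v_{A}:=\prod_{a\in A}v_{a}.
\end{equation}
The next lemma is an analogue over a valuation ring of the description of products of linear ideals by Conca--Herzog \cite{CH}.

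\begin{lemma}
\label{division}
Let $n,r\geq 0.$
\begin{enumerate}[(1)]
\item A polynomial $f\in K[u]$ lies in $J(v_{1},\ldots,v_{r})$ if and only if
\begin{equation}
\label{growth}
|f(p)|\leq\prod_{a=1}^{r}\max(1,|v_{a}(p)|)\qquad\textnormal{for all }p\in R^{n}.
\end{equation}
\item Suppose that $v_{r}=u_{n}/\epsilon$ with $0<|\epsilon|<1,$ and that $\|v_{a}\|\leq\|v_{r}\|$ for all $a.$ Let a bar denote restriction to $u_{n}=0.$ Then the following sequence is exact:
\begin{displaymath}
0\rightarrow J(v_{1},\ldots,v_{r-1})(-1)\stackrel{v_{r}}{\longrightarrow}J(v_{1},\ldots,v_{r})\rightarrow J(\bar{v}_{1},\ldots,\bar{v}_{r-1})\rightarrow 0.
\end{displaymath}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=J(v_{1},\ldots,v_{r}),$ and let $\widehat{J}$ be the module defined by (\ref{growth}). Clearly $J\subseteq\widehat{J}.$ If $\|v_{a}\|\leq 1$ for all $a,$ both modules are equal to $R[u],$ because $|f(p)|=\|f\|$ for a general $p\in\mathbb{C}^{n}.$ Otherwise, after reordering the $v_{a}$ and changing coordinates by an element of $GL_{n}(R),$ we are in the situation of (2). We treat this case by induction on $r.$

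Put $J'=J(v_{1},\ldots,v_{r-1})$ and $\bar{J}=J(\bar{v}_{1},\ldots,\bar{v}_{r-1}).$ Restriction to $u_{n}=0$ maps $J$ onto $\bar{J},$ and by the induction hypothesis it maps $\widehat{J}$ into $\bar{J}.$ Since $v_{r}J'\subseteq J,$ both assertions will follow if we prove that $v_{r}g\in\widehat{J}$ implies $g\in J'.$

Fix $p\in R^{n},$ and let $C:=\prod_{a<r}\max(1,|v_{a}(p)|).$ For $\tau\in\mathbb{C},$ put $p_{\tau}:=p+(0,\ldots,0,\tau\epsilon).$ As $|v_{a}(p_{\tau})-v_{a}(p)|\leq 1,$ the number $\max(1,|v_{a}(p_{\tau})|)$ does not depend on $\tau.$ Furthermore, $v_{r}(p_{\tau})=v_{r}(p)+\tau$ has absolute value at least 1 for all but at most one $\tau.$ For these $\tau,$ the inequality (\ref{growth}) for $v_{r}g$ says that $|g(p_{\tau})|\leq C.$ By Lagrange interpolation in $\tau,$ the value $g(p)$ is a $\mathbb{C}$-linear combination of finitely many such values. Hence $|g(p)|\leq C,$ and $g\in J'$ by the induction hypothesis.
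\end{proof}

\begin{lemma}
\label{cohomology}
Let $\mathscr{F}$ be a vector bundle on $\mathbb{P}^{n-1}_{R}$ with $H^{i}(\mathscr{F}(d))=0$ for $i>0$ and $d\geq 0.$ Let $\mathscr{J}$ be the sheaf associated with $J(v_{1},\ldots,v_{r}),$ and let $e\geq r.$ Then $\mathscr{J}\otimes\mathscr{F}(e)$ has no higher cohomology, and the map
\begin{equation}
\label{surjection}
(v_{A})_{A}:\bigoplus_{A\subseteq\{1,\ldots,r\}}H^{0}\bigl(\mathscr{F}(e-|A|)\bigr)\longrightarrow H^{0}\bigl(\mathscr{J}\otimes\mathscr{F}(e)\bigr)
\end{equation}
is surjective.
\end{lemma}

\begin{proof}
We use induction on $r,$ for all $n$ and $\mathscr{F}$ simultaneously. If $\|v_{a}\|\leq 1$ for all $a,$ then $\mathscr{J}=\mathscr{O}$ and there is nothing to prove. Otherwise we may assume that Lemma \ref{division} (2) applies. Let $H$ be the hyperplane $u_{n}=0,$ which is empty if $n=1.$ Since $\mathscr{F}$ is locally free, we get an exact sequence
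\begin{displaymath}
0\longrightarrow\mathscr{J}'\otimes\mathscr{F}(e-1)\stackrel{v_{r}}{\longrightarrow}\mathscr{J}\otimes\mathscr{F}(e)\longrightarrow\overline{\mathscr{J}}\otimes\mathscr{F}(e)|_{H}\longrightarrow 0,
\end{displaymath}
where $\mathscr{J}'$ and $\overline{\mathscr{J}}$ are defined by $r-1$ linear forms.

The restriction sequence of $H$ shows that $\mathscr{F}(1)|_{H}$ satisfies the hypothesis of the lemma, and that $H^{0}(\mathscr{F}(j))\rightarrow H^{0}(\mathscr{F}(j)|_{H})$ is onto for $j\geq 1.$ As $e-1\geq r-1,$ the induction hypothesis applies to both outer terms, and this gives the vanishing. The sections of the left term are obtained from the summands of (\ref{surjection}) with $r\in A.$ Those of the right term are obtained from the summands with $r\notin A,$ for which $e-|A|\geq 1.$ So (\ref{surjection}) is onto.
\end{proof}

\begin{theorem}
\label{bundle_case}
Let $\mathscr{F}$ be a vector bundle on $\mathbb{P}(V)$ which is a positive family over $Y.$ For every polynomial functor $\mathbb{T}$ and every partition $\mu$ of $k=\dim Y,$ the function
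\begin{displaymath}
d\longmapsto\int_{Y}s_{\mu}\bigl(\mathbb{T}(\pi_{*}\mathscr{F}(d))\bigr)
\end{displaymath}
is binomially positive.
\end{theorem}

\begin{proof}
Define positive families by $\mathscr{F}_{0}:=\mathscr{F}$ and $\mathscr{F}_{r+1}:=\mathscr{F}_{r}(1)\oplus\mathscr{F}_{r},$ so that
\begin{displaymath}
\mathscr{F}_{r}=\bigoplus_{A\subseteq\{1,\ldots,r\}}\mathscr{F}(r-|A|).
\end{displaymath}
Let $\mathbf{V}_{r}$ be the total space of $V^{\oplus r}.$ A point of $\mathbf{V}_{r}$ over $y\in Y$ consists of $r$ linear forms $v_{1},\ldots,v_{r}$ on $\mathbb{P}(V_{y}),$ and it defines a surjection $(v_{A})_{A}:(\mathscr{F}_{r})_{y}\rightarrow\mathscr{F}_{y}(r).$ This gives a morphism from $\mathbf{V}_{r}$ to the relative Quot scheme $\Quot(\mathscr{F}_{r}).$ Let $Q_{r}$ be the closure of its image, a projective variety, and let $\mathscr{U}_{r}$ be the universal quotient over $Q_{r}.$ Note that $Q_{0}=Y$ and $\mathscr{U}_{0}=\mathscr{F}.$

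We first show that $\mathscr{U}_{r}$ is positive. Since $\mathbf{V}_{r}\rightarrow Q_{r}$ is dominant, every point of $Q_{r}$ lies on an arc $\Spec R\rightarrow Q_{r}$ whose generic point lifts to $\mathbf{V}_{r}.$ After trivializing $V$ over $R,$ the lift is given by linear forms $v_{1},\ldots,v_{r}\in K[u].$ The pullback of $\mathscr{U}_{r}$ is flat over $R,$ so it is the image of $(\mathscr{F}_{r})_{R}$ in its generic fiber $\mathscr{F}_{K}(r).$ Because $\mathscr{F}$ is locally free, this image is $\mathscr{J}\otimes\mathscr{F}_{R}(r).$ Lemma \ref{cohomology} with $e=r+d$ now shows that the kernel satisfies (\ref{kernel_vanishing}), and Lemma \ref{arc_test} applies.

Let $\mathfrak{A}$ be the class of tuples $(Z;\mathscr{G}^{1},\ldots,\mathscr{G}^{h}),$ with $Z$ a projective variety of dimension $k$ over $Y,$ such that $\bigoplus\mathscr{G}^{i}\cong g^{*}\mathscr{U}_{r}$ for some $r$ and some $Y$-morphism $g:Z\rightarrow Q_{r}.$ By the previous paragraph these tuples are systems, and $(Y;\mathscr{F})$ is one of them. By Proposition \ref{criterion}, it remains to prove that $\mathfrak{A}$ is stable.

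For a point $(q,w)$ of $Q_{r}\times_{Y}\mathbf{V}_{1}$ over $y,$ consider the composite surjection
\begin{displaymath}
(\mathscr{F}_{r+1})_{y}\longrightarrow(\mathscr{U}_{r})_{q}(1)\oplus(\mathscr{U}_{r})_{q}\stackrel{(1,w)}{\longrightarrow}(\mathscr{U}_{r})_{q}(1).
\end{displaymath}
These surjections define a morphism $\psi:Q_{r}\times_{Y}\mathbf{V}_{1}\rightarrow\Quot(\mathscr{F}_{r+1}).$ If $q$ is the image of $(v_{1},\ldots,v_{r}),$ then $\psi(q,w)$ is the image of $(v_{1},\ldots,v_{r},w).$ Such pairs are dense, so $\psi$ maps into $Q_{r+1}.$

Now take a member of $\mathfrak{A}$ and any regular $\ell\in W=H^{0}(Y,V).$ The sum $\bigoplus\widetilde{\mathscr{G}}^{i}$ is a flat quotient of the pullback of $\mathscr{F}_{r+1}$ to $\widetilde{Z},$ so it is classified by a morphism $\widetilde{Z}\rightarrow\Quot(\mathscr{F}_{r+1}).$ On the dense open set $Z\times\mathbb{A}^{1},$ this morphism sends a point $(z,t)$ over $y$ to $\psi(g(z),t\ell(y)).$ It therefore factors through $Q_{r+1}.$ Restricting it to $Z'$ and to the $Z_{j},$ we see that the tuples of Lemma \ref{degeneration} belong to $\mathfrak{A}.$
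\end{proof}

We can now determine the sign of the integers in Proposition \ref{shape}.

\begin{theorem}
\label{main_theorem}
Let $n\geq 1,$ and let $\lambda$ and $\mu$ be partitions of $k\geq 1,$ where $\lambda$ has at most $n$ parts. In the Schur expansions below, $V$ has rank $n.$
\begin{enumerate}[(1)]
\item All the integers $B_{\lambda\mu}(r)$ are nonnegative. In particular, Conjecture \ref{main_conjecture} is true.
\item For every polynomial functor $\mathbb{T},$ the coefficient of $s_{\lambda}(V)$ in the class $s_{\mu}\bigl(\mathbb{T}(\Sym^{M-n+1}V)\bigr)$ is a binomially positive function of $M.$
\item For every partition $\nu=(\nu_{1},\ldots,\nu_{n}),$ the coefficient of $s_{\lambda}(V)$ in the class $s_{\mu}\bigl(\mathbb{S}_{(\nu_{1}+d,\nu_{2},\ldots,\nu_{n})}V\bigr)$ is a binomially positive function of $d.$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be the universal bundle on the Grassmannian of $n$-dimensional quotients of $\mathbb{C}^{n+k}.$ The classes $s_{\kappa}(V),$ for $\kappa$ a partition of $k$ with at most $n$ parts, are its Schubert classes of codimension $k.$ Let $Y$ be the $k$-dimensional Schubert variety dual to $s_{\lambda}(V).$ Then integration over $Y$ extracts the coefficient of $s_{\lambda}(V).$

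For (2), take $\mathscr{F}=\mathscr{O}(1-n)$ on $\mathbb{P}(V|_{Y}).$ For $M\geq 0,$ the line bundle $\mathscr{O}(M-n+1)$ on $\mathbb{P}^{n-1}$ has no higher cohomology, and $\pi_{*}\mathscr{F}(M)=\Sym^{M-n+1}V$ is globally generated. So Theorem \ref{bundle_case} applies.

If $\mathbb{T}$ is the identity, (2) says that $B_{\lambda\mu}(r)\geq 0$ for all $r.$ The conjecture is the case $\mu=(1^{k}),$ combined with Vandermonde's identity
\begin{displaymath}
\binom{d+n-1}{r}=\sum_{j}\binom{n-1}{r-j}\binom{d}{j}.
\end{displaymath}

For (3), let $\mathscr{R}$ be the kernel of $\pi^{*}V\rightarrow\mathscr{O}(1),$ and take
\begin{displaymath}
\mathscr{F}=\mathbb{S}_{(\nu_{2},\ldots,\nu_{n})}\mathscr{R}\otimes\mathscr{O}(\nu_{1}).
\end{displaymath}
The weight $(\nu_{1}+d,\nu_{2},\ldots,\nu_{n})$ is dominant for $d\geq 0.$ By Bott's theorem (see \cite[\S 4.1]{Wey}), $\mathscr{F}$ is acyclic and $\pi_{*}\mathscr{F}(d)$ is the Schur functor of $V$ with this weight. We conclude by Theorem \ref{bundle_case} once more.
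\end{proof}

\begin{example}
The enumerative numbers $\int_{G}c_{k}(\Sym^{d}V)$ of the introduction are of the form $A_{\lambda\mu}(d),$ with $\lambda$ a rectangle. For lines on surfaces of degree $d$ in $\mathbb{P}^{3},$ the expansion is
\begin{displaymath}
27\binom{d+1}{4}+185\binom{d+1}{5}+475\binom{d+1}{6}+525\binom{d+1}{7}+210\binom{d+1}{8}.
\end{displaymath}
Its values at $d=3,4,5$ are 27, 320 and 1990, and its last coefficient agrees with (\ref{top_coefficient}). \hfill $\blacksquare$
\end{example}

\begin{remark}
The basis in (\ref{main_formula}) cannot be replaced by $\binom{d+n}{r}.$ Indeed, the coefficient $\binom{M}{n}$ in (\ref{first_class}) equals $\sum_{j=0}^{n}(-1)^{n-j}\binom{M+1}{j}.$ The value at $d=0$ in Theorem \ref{main_theorem} (3) is Pragacz's Theorem \ref{pragacz}, and our last step, integration over Schubert varieties, is his. The new information is the sign of all higher differences. The log-concavity observed in \cite{BF} would require a comparison between the terms of (\ref{recursion}) at successive stages of the degeneration, which our argument does not provide.
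\end{remark}

\end{document}
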